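\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\def\ces{\mathcal{C}}
\def\cx{[\mathcal{C},X]}
\def\linf{L^\infty}
\def\lmx{L^1(m_X)}
\def\lmxv{L^1(|m_X|)}
\def\vfi{\varphi}
\def\laf{\Lambda(\varphi)}
\def\eps{\varepsilon}
\def\Z{\mathbb{Z}}

\begin{document}

\title[Abstract Ces\`aro spaces]{Abstract Ces\`aro spaces: Isomorphisms with rearrangement invariant spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all rearrangement invariant (r.i.) spaces $X$ on $[0,1]$ whose Ces\`aro space $\cx$ is isomorphic to an AL-space. They are the Lorentz spaces whose fundamental function satisfies one explicit integral inequality. For every other $X$, the space $\cx$ does not even embed isomorphically into a separable r.i.\ space on $[0,1]$ or $[0,\infty)$. Separability is essential: we construct a non-separable r.i.\ space $X$ which is isomorphic to $\cx$. We also characterize the complete continuity of $\ces\colon\cx\to X$, the weak sequential completeness of $\cx$ and, when $X$ is separable and $\ces$ acts boundedly on it, the Dunford-Pettis property of $\cx$.
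\end{abstract}

\maketitle

\section*{Introduction}

Let $X\ne\linf$ be a rearrangement invariant (r.i.) space on $[0,1]$. The optimal domain of the Ces\`aro operator
$$
\ces f(x):=\frac1x\int_0^xf(t)\,dt,
$$
considered with values in $X$, is the abstract Ces\`aro space
$$
\cx:=\{f:\ces|f|\in X\},\qquad \|f\|_{\cx}:=\|\,\ces|f|\,\|_X .
$$
Curbera and Ricker studied it by means of the vector measure $m_X\colon A\mapsto\ces\chi_A$. They proved that $\cx$ is never reflexive and never r.i., \cite[Theorem 3.3]{CR}. They also proved, for concave $\vfi$ with dilation indices $0<\gamma_\vfi\le\delta_\vfi<1$, that $\cx$ is order isomorphic to an AL-space if $X$ is the Lorentz space $\laf$, but not if $X$ is the Marcinkiewicz space $M(\vfi)$, \cite[Theorem 3.6]{CR}. So, although $\cx$ is not r.i., it can be \textit{isomorphic} to the r.i.\ space $L^1$. For which $X$ does this happen, and can any other r.i.\ space occur?

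Several partial answers are known. Sufficient conditions for Lorentz spaces on $[0,\infty)$ are due to Delgado and Soria, \cite{DS}. Criteria in terms of duality appear in \cite[Proposition 3.5]{CR} and, for general positive operators, in Schep's paper \cite{S}. In the negative direction, Astashkin, Le\'snik and Maligranda showed that $\cx$ is not isomorphic to any r.i.\ space on $[0,1]$ provided that $X$ is reflexive and $\ces$ is bounded on $X$, \cite{ALM}. For further isomorphic properties see \cite{KKM}.

Our main result, Theorem \ref{main}, needs no assumption on indices, reflexivity or the Fatou property. It states that $\cx$ is isomorphic to $L^1$ if and only if $X=\laf$ with
\begin{equation}\tag{$*$}\label{star}
\int_0^t\frac{\vfi(s)}{s}\,ds\le K\,t\int_t^1\frac{\vfi(s)}{s^2}\,ds,\qquad 0<t\le\tfrac12,
\end{equation}
for some constant $K$. In all remaining cases $\cx$ is not order isomorphic to any r.i.\ space, and is not isomorphic to a \textit{subspace} of any separable r.i.\ space, whether on $[0,1]$ or on $[0,\infty)$. Condition \eqref{star} is strictly weaker than $\gamma_\vfi>0$.

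For separable $X$ this answers both questions. It also suggests that $L^1$ is the only r.i.\ space which can be isomorphic to a Ces\`aro space. That statement is false: Theorem \ref{example} provides a non-separable r.i.\ space $X$, with non-trivial Boyd indices, such that $\cx$ is isomorphic to $X$ itself. We do not classify the non-separable spaces $X$ for which $\cx$ is isomorphic to a r.i.\ space.

The paper is arranged in the following way. Section 1 fixes notation. Section 2 contains two elementary estimates and identifies the spaces $X$ with $\cx=\lmxv$. The main theorem is proved in Section 3, and the non-separable example is constructed in Section 4.

In Section 5 we show that $\ces\colon\cx\to X$ is completely continuous precisely when $X$ has the positive Schur property, and that $\cx$ is weakly sequentially complete precisely when $X$ is. This completes Remark 3.4(a) and Proposition 4.5 of \cite{CR}.

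Section 6 concerns the Dunford-Pettis property. Under restrictions on the indices, it was known to fail for $\cx$ when $X$ is reflexive, \cite[Proposition 4.7]{CR}, and to hold when $X$ is a Lorentz space or the separable part of a Marcinkiewicz space, \cite{ALM}. Theorem \ref{dp} gives a characterization for all separable $X$ on which $\ces$ is bounded.

\section{Preliminaries}

All spaces are real, $\lambda$ is Lebesgue measure, and $K$ denotes constants which may change from line to line. A \textit{r.i.\ space} on $I=[0,1]$ or $I=[0,\infty)$ is a non-zero Banach function space $Y$ such that $g^*\le f^*$ and $f\in Y$ imply $g\in Y$ and $\|g\|_Y\le\|f\|_Y$. Here $f^*$ is the decreasing rearrangement of $f$. The Fatou property is not assumed. The facts recalled next can be found in \cite[Ch.II]{KPS} and \cite{LT}.

The fundamental function $\vfi_Y(t):=\|\chi_{[0,t]}\|_Y$ and the function $t/\vfi_Y(t)$ are increasing, and
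\begin{equation}\label{holder}
\int_B|y|\,d\lambda\le\frac{t}{\vfi_Y(t)}\,\|y\|_Y,\qquad y\in Y,\quad \lambda(B)\le t .
\end{equation}
The dilation $\sigma_sf(t):=f(t/s)$, with $f$ extended by zero, has norm at most $\max\{1,s\}$ on $Y$. The associate space is denoted by $Y'$ and the absolutely continuous (a.c.), that is, order continuous, part by $Y_a$. If $Y_a\neq\{0\}$, then $Y_a$ is a separable r.i.\ space. The space $Y$ is separable if and only if $Y=Y_a$, and then $Y^*=Y'$.

\textit{Throughout, $X\ne\linf$ is a r.i.\ space on $[0,1]$, and $\vfi$ is the least concave majorant of $\vfi_X$.} Then $\vfi_X\le\vfi\le2\vfi_X$, $\vfi(0+)=0$ and $\linf\subseteq X_a$. Moreover, $X$ contains the Lorentz space $\laf$, which is normed by $\int_0^1f^*\vfi'\,d\lambda$. Equality of function spaces is meant up to equivalent norms. The operator $\ces$ is bounded on $X$ if and only if the upper Boyd index satisfies $\overline\alpha_X<1$.

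We use the following results from Theorem 2.1 and Proposition 3.1 of \cite{CR}. The variation of $m_X$ is
$$
|m_X|(A)=\int_A\|F_y\|_X\,dy,\qquad F_y(x):=\frac1x\chi_{[y,1]}(x),
$$
and
\begin{equation}\label{incl}
\lmxv\subseteq\lmx=[\ces,X_a]=\cx_a\subseteq\cx,
\end{equation}
with $\|f\|_{\cx}\le\int|f|\,d|m_X|$. The space $\lmx$ is separable, and its integration operator $I_{m_X}$ is the restriction of $\ces$.

Two facts on Banach lattices are needed in Sections 5 and 6.
\begin{itemize}
\item[(L1)] A disjoint sequence in the solid hull of a relatively weakly compact set is weakly null, \cite[Theorem 4.34]{AB}.
\item[(L2)] If no disjoint sequence is equivalent to the unit vector basis of $c_0$, then the lattice is weakly sequentially complete and its norm bounded increasing sequences converge, \cite[Theorem 1.c.4]{LT}.
\end{itemize}
If (L2) applies to $X_a$, then the truncations of every $g\in X$ converge in norm, and so $X=X_a$.

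\section{The variation of the vector measure $m_X$}

Put $s_n:=2^{n-1}$ for $n\le0$ and $s_n:=1-2^{-n-1}$ for $n\ge0$. The intervals $J_n:=[s_n,s_{n+1})$, $n\in\Z$, form a partition of $(0,1)$. Set $w_n:=\|\chi_{J_n}\|_{\cx}/\lambda(J_n)$. The first estimate is a form of the blocking technique (see \cite{GE}, \cite{KT}) which is valid for every $X$.

\begin{pro}\label{block}
If $f\in\cx$ and $\int_{J_n}|g|\le\int_{J_n}|f|$ for all $n$, then $g\in\cx$ and $\|g\|_{\cx}\le6\|f\|_{\cx}$. In particular, if $f$ is supported in $J_n$, then
\begin{equation}\label{local}
\tfrac16w_n\|f\|_1\le\|f\|_{\cx}\le\int|f|\,d|m_X|\le6w_n\|f\|_1 .
\end{equation}
\end{pro}

\begin{proof}
For $x\in J_n$ we have $\int_0^x|g|\le\int_0^{s_{n+1}}|f|$. Now $s_{n+1}\le2x$ if $x<1/2$, and $s_{n+1}\le(1+x)/2$ if $x\ge1/2$. Hence,
$$
\ces|g|(x)\le2\,\ces|f|(2x)\,\chi_{(0,1/2)}(x)+2\,\ces|f|\Big(\frac{1+x}2\Big)\chi_{[1/2,1)}(x).
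$$
By the bound for dilations, the two terms have norms at most $2\|f\|_{\cx}$ and $4\|f\|_{\cx}$.

Comparing $f$ with a multiple of $\chi_{J_n}$ gives the first inequality in \eqref{local}. It also gives $\|m_X(A)\|_X\le6w_n\lambda(A)$ for $A\subseteq J_n$. Thus $|m_X|\le6w_n\lambda$ on $J_n$, which is the last inequality.
\end{proof}

The second estimate shows that, near the point $1$, the range of $\ces$ reflects all of $X$. Given a measurable function $g$ on $[0,1]$, let $h:=g^*\chi_{(0,1/2)}$ and define $Rg$ by
$$
Rg(1-t):=\frac{h(t)-h(2t)}{t},\qquad 0<t<1.
$$
Then $Rg\ge0$, and $Rg$ vanishes on $[0,1/2]$. The definition does not involve $X$.

\begin{pro}\label{range}
We have
\begin{equation}\label{Rg}
\tfrac12h(2t)\le\ces(Rg)(1-t)\le2h(t),\qquad 0<t<1.
\end{equation}
Consequently, $g\in X$ if and only if $Rg\in\cx$, in which case $\frac18\|g\|_X\le\|Rg\|_{\cx}\le2\|g\|_X$.
\end{pro}

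\begin{proof}
The integral $\int_0^{1-t}Rg=\int_t^{2t}h(s)\,ds/s$ lies between $h(2t)\log2$ and $h(t)\log2$, and it vanishes for $t\ge1/2$. This yields \eqref{Rg}. For the last assertion note that $h\le g^*\le\sigma_4(\sigma_{1/2}h)$.
\end{proof}

\begin{thm}\label{AL}
The equality $\cx=\lmxv$ holds if and only if $X=\laf$ and $\vfi$ satisfies \eqref{star}.
\end{thm}

\begin{proof}
Suppose that $\cx=\lmxv$. For $y\ge1/2$ we have $\chi_{[y,1]}\le F_y\le2\chi_{[y,1]}$, and so
\begin{equation}\label{near1}
\|F_y\|_{\laf}\le2\vfi(1-y)\le4\|F_y\|_X .
\end{equation}
If $g\in X$, then $Rg\in\lmxv$. By \eqref{near1} and \eqref{incl}, $Rg\in L^1(|m_{\laf}|)\subseteq[\ces,\laf]$. Proposition \ref{range}, applied to $\laf$, gives $g\in\laf$. Thus $X=\laf$.

It remains to prove, for $X=\laf$, that $\cx=\lmxv$ is equivalent to \eqref{star}. For $0<t\le1$ define the decreasing functions
$$
\omega(t):=\int_0^1\frac{\vfi'(s)}{\max\{s,t\}}\,ds,\qquad v(t):=\int_t^1\frac{\vfi'(s)}{s}\,ds .
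$$
Integration by parts and Fubini's theorem yield
\begin{gather*}
\omega(t)=\vfi(1)+\int_t^1\frac{\vfi(s)}{s^2}\,ds,\qquad t\omega(t)=\int_0^tv(s)\,ds,\\
\int_0^t\omega(s)\,ds=t\omega(t)+\int_0^t\frac{\vfi(s)}{s}\,ds .
\end{gather*}
Since $\int_t^1\vfi(s)s^{-2}ds\ge\vfi(1)\log2$ for $t\le1/2$, condition \eqref{star} is equivalent to
\begin{equation}\label{omega}
\int_0^t\omega(s)\,ds\le Kt\,\omega(t),\qquad 0<t\le\tfrac12 .
\end{equation}
Also, $\|F_y\|_{\laf}=\int_0^{1-y}\vfi'(s)(s+y)^{-1}ds$. As the integrand defining $\omega$ decreases in $s$, it follows that
\begin{equation}\label{near0}
\tfrac14\omega(y)\le\|F_y\|_{\laf}\le\omega(y),\qquad 0<y\le\tfrac12 .
\end{equation}

Assume that $\cx=\lmxv$. The function $\ces\chi_{[0,t]}(x)=t/\max\{x,t\}$ is decreasing, so its norm in $\laf$ is $t\omega(t)$. Hence $|m_X|([0,t])\le Kt\omega(t)$, and \eqref{near0} gives \eqref{omega}.

Conversely, assume \eqref{omega} and put $N:=e^{2K}$, with $K$ as in \eqref{omega}. The function $\Omega(t):=t\omega(t)$ is increasing. So, for $t\le1/2$,
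$$
2K\,\Omega(t/N)\le\int_{t/N}^t\Omega(s)\,\frac{ds}{s}\le K\,\Omega(t).
$$
Therefore,
$$
\Omega(t/N)\le\Omega(t)-\Omega(t/N)=\int_{t/N}^tv(s)\,ds\le t\,v(t/N).
$$
That is, $\omega(y)\le Nv(y)$ for $y\le1/(2N)$. On $[1/(2N),1/2]$ the function $\omega$ is bounded and $\vfi(1-y)\ge\vfi(1/2)$. Together with \eqref{near1} and \eqref{near0} this shows that
$$
\|F_y\|_{\laf}\le K\big(v(y)+\vfi(1-y)\big),\qquad 0<y<1.
$$
For $f\in\cx$, Fubini's theorem and the Hardy-Littlewood inequality now give
\begin{align*}
\int_0^1|f(y)|\big(v(y)+\vfi(1-y)\big)dy
&\le\int_0^1\ces|f|(x)\big(\vfi'(x)+\vfi'(1-x)\big)dx\\
&\le2\|f\|_{\cx}.
\end{align*}
Hence $\cx\subseteq\lmxv$. The opposite inclusion is in \eqref{incl}.
\end{proof}

\begin{exam}\label{indices}
(a) The condition $\gamma_\vfi>0$ is equivalent to the inequality $\int_0^t\vfi(s)s^{-1}ds\le K\vfi(t)$; see \cite[II.1]{KPS}. Since $t\int_t^{2t}\vfi(s)s^{-2}ds\ge\vfi(t)/2$, it implies \eqref{star}, whatever the value of $\delta_\vfi$. This covers the spaces $L\log^aL$, $a>0$.

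(b) If $\delta_\vfi<1$, then $t\int_t^1\vfi(s)s^{-2}ds\le K\vfi(t)$, and so \eqref{star} is equivalent to $\gamma_\vfi>0$. In particular, \eqref{star} fails if $\vfi$ is equivalent to $\log^{-a}(e/t)$, $a>0$.

(c) Condition \eqref{star} can hold with $\gamma_\vfi=0$. Let $S:=\bigcup_{k\ge1}[4^k,4^k+k]$, let $\theta(s):=\lambda(S\cap[0,s])$, and put $\psi(t):=t\exp\theta(\log(1/t))$. Then $\psi$ is quasi-concave and $\psi(0+)=0$. It is constant on intervals whose endpoints have ratio $e^k$, so $\gamma_\psi=0$. Set
$$
P(t):=\int_t^1\frac{\psi(s)}{s^2}\,ds=\int_0^{\log(1/t)}e^{\theta(s)}ds .
$$
If $4^k\le\log(1/t)\le4^{k+1}$ and $k\ge2$, then $\psi(t)/t\le e^ke^{\theta(4^k)}$ and $P(t)\ge4^{k-1}e^{\theta(4^k)}$. Thus $-tP'(t)=\psi(t)/t\le P(t)/2$ for small $t$, and $t^{1/2}P(t)$ increases near $0$. Accordingly, $\int_0^t\psi(s)s^{-1}ds\le\int_0^tP\le2tP(t)$ for small $t$. The least concave majorant of $\psi$ is the required function.
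\end{exam}

\section{The Ces\`aro space $\cx$ and separable r.i.\ spaces}

We first show that a copy of $L^1$ in a separable r.i.\ space contains functions which carry a fixed amount of mass on arbitrarily small sets. For spaces on $[0,1]$, the assertion $\rho<\infty$ below is a theorem of Kalton, \cite{K}; see also the discussion in \cite{HK}. Concentration on small sets and the use of signs are familiar from the work of Dor, \cite{D}, and Enflo and Starbird, \cite{ES}. We need a uniform bound, also on $[0,\infty)$, and give a direct proof.

\begin{pro}\label{conc}
Let $Y$ be a separable r.i.\ space on $I=[0,1]$ or $I=[0,\infty)$, and let $\rho:=\sup_t\vfi_Y(t)/t$. Let $J$ be a bounded interval and $T\colon L^1(J)\to Y$ a bounded operator with $\|Tf\|_Y\ge\|f\|_1$ for all $f$. Then $\rho<\infty$ and, for each $\eps>0$, there are $f\in L^1(J)$ and $B\subseteq I$ with
$$
\|f\|_1=1,\qquad\lambda(B)\le\eps,\qquad\int_B|Tf|\,d\lambda>\frac1{5\rho}.
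$$
\end{pro}

\begin{proof}
Suppose that the assertion fails. Call $c>0$ \textit{admissible} if there is $\eps>0$ such that $\int_B|Tf|\le c\|f\|_1$ for all $f$ whenever $\lambda(B)\le\eps$. If $\rho=\infty$, then every $c>0$ is admissible, by \eqref{holder}. If $\rho<\infty$, then $c=1/(5\rho)$ is admissible. In this case $\|a\|_Y\le\rho\|a\|_1$ for $a\in L^1(I)$, as one sees first for simple functions.

By a \textit{sign} on a set $A\subseteq J$ of positive measure we mean a function $d$ with $|d|=\chi_A/\lambda(A)$ and $\int d=0$.

\textit{Step 1.} Let $c$ be admissible, $D\subseteq I$ a bounded interval and $\eta>0$. We claim that each $A$ carries a sign $d$ such that
\begin{equation}\label{split}
\chi_DTd=a+b,\qquad\|a\|_1\le c,\qquad\|b\|_1\le\eta,
\end{equation}
with $a,b$ supported in $D$.

Choose $M>0$ with $\|\chi_DTf\|_1\le M\|f\|_1$ for all $f$, and put $\theta:=\eta^2/(M\lambda(D))$. Divide $A$ into $N$ sets of equal measure, and let $Nr_1,\dots,Nr_N$ be signs on these sets. Set
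$$
y_i:=\chi_DTr_i,\qquad B_i:=\{|y_i|>\theta\},\qquad a_i:=y_i\chi_{B_i},\qquad b_i:=y_i-a_i .
$$
Then $\|y_i\|_1\le M/N$ and $\lambda(B_i)\le M/(N\theta)$. For large $N$, admissibility gives $\|a_i\|_1\le c/N$ for all $i$. Moreover, $\sum_i\|b_i\|_2^2\le\theta M$. By the parallelogram law there are $\eps_i=\pm1$ with $\|\sum_i\eps_ib_i\|_2^2\le\theta M$, whence $\|\sum_i\eps_ib_i\|_1\le\eta$. So $d:=\sum_i\eps_ir_i$ satisfies \eqref{split}.

\textit{Step 2.} Given $A$, $u\in Y$ and $\delta>0$, there is a sign $d$ on $A$ with
\begin{equation}\label{split2}
Td=a+z,\qquad\|a\|_Y\le\tfrac15,\qquad\big\||z|\wedge|u|\big\|_Y\le\delta .
\end{equation}
Indeed, apply Step 1 with $D=I\cap[0,j]$ and $\eta=1/j$, for $j=1,2,\dots$. If $\rho<\infty$, use $c=1/(5\rho)$ and take $a$ from \eqref{split}. If $\rho=\infty$, use $c=1/j$ and take $a=0$ in \eqref{split2}. In both cases the resulting functions $z$ tend to zero in $L^1$ of each bounded interval, so a subsequence tends to zero a.e. Since $Y$ has a.c.\ norm, \eqref{split2} holds for some $j$.

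\textit{Step 3.} Start with $A_1:=J$. Inductively choose a sign $d_k$ on $A_k$ with $Td_k=a_k+z_k$ as in \eqref{split2}, for $u=u_k:=\sum_{i<k}|z_i|$ and $\delta=2^{-k}$. Then put $A_{k+1}:=\{d_k>0\}$. We have
$$
d_k=\frac{\chi_{A_{k+1}}}{\lambda(A_{k+1})}-\frac{\chi_{A_k}}{\lambda(A_k)},
\qquad\text{and so}\qquad\Big\|\sum_{k\le n}d_k\Big\|_1\le2 .
$$
The inequality $|s|+|z|\le|s+z|+2(|s|\wedge|z|)$ gives, by induction,
$$
\sum_{k\le n}|z_k|\le\Big|\sum_{k\le n}z_k\Big|+2\sum_{k\le n}|z_k|\wedge u_k .
$$
Hence $\|\sum_{k\le n}|z_k|\|_Y\le2\|T\|+n/5+2$. For all choices of $\eps_k=\pm1$ it follows that
$$
\Big\|\sum_{k\le n}\eps_kd_k\Big\|_1\le\Big\|\sum_{k\le n}\eps_k(a_k+z_k)\Big\|_Y\le\frac{2n}5+2\|T\|+2 .
$$
On the other hand, the average of the left side over these choices is at least
$$
\int\max_{k\le n}|d_k|\,d\lambda\ge\sum_{k\le n}\int_{A_k\setminus A_{k+1}}|d_k|\,d\lambda=\frac n2 .
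$$
This is impossible for large $n$.
\end{proof}

We can now prove the main result. The equivalence of (a) and (c) also follows from a general theorem of Abramovich and Wojtaszczyk, \cite{AW}.

\begin{thm}\label{main}
Let $X\ne\linf$ be any r.i.\ space on $[0,1]$. The following assertions are equivalent.
\begin{itemize}
\item[(a)] $\cx$ is order isomorphic to an AL-space.
\item[(b)] $\cx$ is order isomorphic to a r.i.\ space on $[0,1]$ or $[0,\infty)$.
\item[(c)] $\cx$ is isomorphic, as a Banach space, to $L^1$.
\item[(d)] $\cx_a$ is isomorphic, as a Banach space, to a subspace of a separable r.i.\ space on $[0,1]$ or $[0,\infty)$.
\item[(e)] $X=\laf$ and $\vfi$ satisfies \eqref{star}.
\end{itemize}
\end{thm}

\begin{proof}
If (e) holds, then $\cx=\lmxv$ by Theorem \ref{AL}. Multiplication by $y\mapsto\|F_y\|_X$ is then an order isomorphism onto $L^1$, so (a), (b) and (c) hold.

Clearly (c) implies (d). So does (b), because an order isomorphism of $\cx$ onto $Y$ maps $\cx_a\ne\{0\}$ onto the separable r.i.\ space $Y_a$.

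In view of \eqref{local} and Theorem \ref{AL}, it now suffices to deduce from each of (a) and (d) that
\begin{equation}\label{lower}
\sum_{|n|\le N}w_n\int_{J_n}|f|\,d\lambda\le K\|f\|_{\cx},\qquad f\in\cx,\quad N\ge1 .
\end{equation}
Under (a) we have $\sum_{|n|\le N}\|f\chi_{J_n}\|_{\cx}\le K\|f\|_{\cx}$, and \eqref{local} gives \eqref{lower}.

Assume (d). Let $Y$ be a separable r.i.\ space and let $T\colon\cx_a\to Y$ be bounded, with $\|Tf\|_Y\ge\|f\|_{\cx}$. By \eqref{local}, Proposition \ref{conc} applies to the restriction of $6w_n^{-1}T$ to $L^1(J_n)$. So $c:=1/(30\rho)$ is positive, and it does not depend on $n$. Successively for $n=-N,\dots,N$, choose $f_n\in L^1(J_n)$ and a set $B_n$ with
\begin{equation}\label{Bn}
\|f_n\|_1=1,\qquad\int_{B_n}|Tf_n|\,d\lambda>cw_n .
\end{equation}
Each new set can be taken so small that the earlier inequalities \eqref{Bn} survive its removal from the earlier sets. Thus we may assume that the $B_n$ are disjoint and that their union $B$ has measure at most $1$.

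Let $f\in\cx$ and $\alpha_n:=\int_{J_n}|f|$. Proposition \ref{block} gives $\|\sum\eps_n\alpha_nf_n\|_{\cx}\le6\|f\|_{\cx}$ for all $\eps_n=\pm1$. Averaging over these choices and using \eqref{holder}, we obtain
\begin{align*}
c\sum_{|n|\le N}\alpha_nw_n&\le\int_B\max_{|n|\le N}\alpha_n|Tf_n|\,d\lambda\\
&\le\operatorname*{Ave}_{\eps_n=\pm1}\int_B\Big|T\sum_{|n|\le N}\eps_n\alpha_nf_n\Big|\,d\lambda
\le\frac{6\|T\|}{\vfi_Y(1)}\|f\|_{\cx}.
\end{align*}
This is \eqref{lower}.
\end{proof}

If $X$ is separable, then so is $\cx$, by \eqref{incl}. This yields the following extension of the result of \cite{ALM} quoted in the Introduction.

\begin{cor}\label{sep}
Let $X$ be separable. Then $\cx$ is isomorphic to a r.i.\ space on $[0,1]$ or $[0,\infty)$ if and only if $X=\laf$ and \eqref{star} holds. In that case $\cx$ is isomorphic to $L^1$.
\end{cor}

\begin{rem}
Condition (e) forces $X$ to be separable. A Marcinkiewicz space other than $L^1$ is not separable, so the index assumptions in \cite[Theorem 3.6(b)]{CR} are needed only to exclude $L^1$.
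\end{rem}

\section{A r.i.\ space isomorphic to its Ces\`aro space}

Corollary \ref{sep} does not extend to non-separable spaces. The construction uses a lattice version of Johnson's complementably universal space, \cite{J}, together with Pe{\l}czy\'nski's decomposition method. A decomposition argument is also behind the isomorphism between $Ces_\infty$ and its sequence analogue in \cite{ALM}.

Fix finite-dimensional spaces $G_j$, $j\ge1$, with normalized $1$-unconditional bases, such that every finite-dimensional Banach lattice is within Banach-Mazur distance $2$ of some $G_j$. Arrange that each space in the list is repeated infinitely often, and put
$$
G:=\Big(\bigoplus_{j\ge1}G_j\Big)_{\ell^\infty}.
$$
Then $G$ is isometric to $\ell^\infty(G)$. Listing the bases consecutively, we regard $G$ as a sequence lattice on $\{1,2,\dots\}$. It has the Fatou property, and $\|b\|_\infty\le\|b\|_G\le\|b\|_1$.

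\begin{thm}\label{example}
Let $1<p<\infty$. There is a r.i.\ space $X$ on $[0,1]$, with the Fatou property and with both Boyd indices equal to $1/p$, such that $X$ and $\cx$ are both isomorphic to $G$. In particular, $\cx$ is isomorphic to a r.i.\ space but not to $L^1$.
\end{thm}

\begin{proof}
Let $1/p+1/q=1$. Let $E$ be the lattice of sequences on $\Z$ for which
$$
\|a\|_E:=\sup_{m\in\Z}\big\|(a_{2^k+m})_{k\ge1}\big\|_G<\infty .
$$
This norm is shift invariant, has the Fatou property, and lies between the norms of $\ell^\infty$ and $\ell^1$. Extending $f^*$ by zero, define
$$
a_n(f):=2^{n/q}\int_0^{2^{-n}}f^*(t)\,dt,\qquad\|f\|_X:=\|(a_n(f))_{n\in\Z}\|_E .
$$
The functionals $a_n$ are r.i.\ norms, $a_0(f)=\|f\|_1$, and the sequence
$$
\kappa_n:=a_n(\chi_{[0,1]})=\min\{2^{n/q},2^{-n/p}\}
$$
is summable. So $X$ is a r.i.\ space with the Fatou property. From $a_n(\sigma_{2^m}f)\le2^{m/p}a_{n+m}(f)$ we get $\|\sigma_{2^m}\|\le2^{m/p}$ for all $m\in\Z$. Hence both Boyd indices equal $1/p$, and $X\subseteq\cx$ continuously. Let $Z$ denote either $X$ or $\cx$.

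\textit{Step 1: $G$ is isomorphic to a complemented subspace of $Z$.} For $k\ge1$ put $\tau_k:=2^{-2^k}$ and $I_k:=[\tau_k/2,\tau_k)$. Define
$$
Ub:=\sum_{k\ge1}b_k\tau_k^{-1/p}\chi_{I_k},\qquad Vf:=\Big(2\tau_k^{-1/q}\int_{I_k}f\,d\lambda\Big)_{k\ge1}.
$$
Then $VUb=b$. Given $b\in G$, let $\tilde b$ be the sequence on $\Z$ which equals $|b_k|$ at $2^k$ and vanishes elsewhere. For $m\ne0$ the equation $2^k+m=2^l$ has at most one solution $(k,l)$, and so $\|\tilde b\|_E=\|b\|_G$. Since
$$
a_n(Ub)\le\sum_{k\ge1}|b_k|\,\kappa_{n-2^k}=(\tilde b*\kappa)_n,
$$
shift invariance gives $\|Ub\|_X\le\|\kappa\|_1\|b\|_G$.

Next, $\ces|f|\ge(2\tau_k)^{-1}\int_{I_k}|f|$ on $[\tau_k,2\tau_k]$. Thus $|(Vf)_k|\le4a_{2^k}(\ces|f|)$, and $\|Vf\|_G\le4\|f\|_{\cx}$. So the identity of $G$ factorizes as $G\to X\subseteq\cx\to G$, which proves Step 1.

\textit{Step 2: $Z$ is isomorphic to a complemented subspace of $G$.} Divide each $J_i$, $|i|\le n$, into $2^n$ equal intervals. Let $P_nf$ be the average of $f$ on each of these intervals, and zero elsewhere. The range $Z_n$ of $P_n$ is a finite-dimensional sublattice of $Z$. Hence $W:=(\bigoplus_nZ_n)_{\ell^\infty}$ is isomorphic to a complemented subspace of $G$.

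We have $\|P_n\|\le1$ on $X$, because $a_j(P_nf)\le a_j(f)$, and $\|P_n\|\le6$ on $\cx$, by Proposition \ref{block}. So $Sf:=(P_nf)_n$ defines a bounded operator $S\colon Z\to W$. We construct a left inverse.

Let $d\nu:=(1-x)\,dx$. Then $Z\subseteq L^1(\nu)$ continuously, since
$$
\int|f|\,d\nu\le\int_0^1|f(y)|\log(1/y)\,dy=\|\,\ces|f|\,\|_1 .
$$
The density of $\nu$ varies by a factor at most $2$ on each $J_i$. It follows that $P_nf\to f$ in $L^1(\nu)$ for $f\in Z$.

Fix a free ultrafilter on the positive integers. For $\mathbf f=(f_n)\in W$, let $\xi$ be the weak$^*$ limit of $(f_n)$ in $L^1(\nu)^{**}$ along it. Let $Q\mathbf f$ be the image of $\xi$ under the band projection of $L^1(\nu)^{**}$ onto $L^1(\nu)$. Then $Q$ is linear and $QSf=f$. For $0\le g\in Z'$ and $g_j:=\min\{j,g/(1-x)\}$ we have
$$
\int|Q\mathbf f|\,g_j\,d\nu\le\langle|\xi|,g_j\rangle=\sup_{|h|\le g_j}\langle\xi,h\rangle
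\le\sup_n\int|f_n|\,g\,d\lambda\le\|\mathbf f\|_W\|g\|_{Z'} .
$$
Letting $j\to\infty$ gives $\|Q\mathbf f\|_{Z''}\le\|\mathbf f\|_W$. By monotone convergence $\cx$ inherits the Fatou property from $X$, so $Z''=Z$ in both cases. Thus $Q\colon W\to Z$ is bounded, which proves Step 2.

\textit{Step 3.} Write $\simeq$ for isomorphism, and let $G\simeq Z\oplus Z'_1$ and $Z\simeq G\oplus Z'_2$ for suitable Banach spaces $Z'_1$, $Z'_2$. Then
$$
G\simeq\ell^\infty(G)\simeq\ell^\infty(Z)\oplus\ell^\infty(Z'_1)\simeq Z\oplus G,
\qquad Z\simeq G\oplus G\oplus Z'_2\simeq G\oplus Z .
$$
Hence $Z\simeq G$. Finally, $G$ is not separable and so is not isomorphic to $L^1$.
\end{proof}

\section{The Ces\`aro operator acting on $\cx$}

The next two propositions transfer disjoint sequences from $X$ to $\cx$ and localize weakly null sequences in $\cx$.

\begin{pro}\label{transfer}
Let $(u_n)$ be a normalized disjoint sequence in $X_a$, and let $t_n$ be the measure of the support of $u_n$. After passing to a subsequence we have $t_n\le1/2$ and $\|u_n^*\chi_{[0,2t_{n+1}]}\|_X\le2^{-n}$. The non-negative functions $f_n:=Ru_n$ then belong to $\lmx$, and
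$$
\|f_n\|_{\cx}\ge\tfrac18,\qquad\Big\|\sum c_nf_n\Big\|_{\cx}\le4\Big\|\sum c_nu_n\Big\|_X
$$
for all finitely supported $(c_n)$. In particular, if $(u_n)$ is weakly null, then so is $(f_n)$.
\end{pro}

\begin{proof}
The subsequence exists because $t_n\to0$ and $u_n^*\in X_a$. Along it $(t_n)$ decreases. The functions $v_n:=u_n^*\chi_{(t_{n+1},t_n]}$ are disjoint and $v_n^*\le u_n^*$, so $\|\sum c_nv_n\|_X\le\|\sum c_nu_n\|_X$. By \eqref{Rg},
$$
\Big\|\sum c_nf_n\Big\|_{\cx}\le2\Big\|\sum|c_n|u_n^*\Big\|_X\le2\Big\|\sum c_nv_n\Big\|_X+2\max_n|c_n| ,
$$
and $\max_n|c_n|\le\|\sum c_nu_n\|_X$. The other assertions follow from Proposition \ref{range} and \eqref{incl}.
\end{proof}

\begin{pro}\label{hump}
Let $X$ be separable and let $T$ be a bounded operator from $\cx$ into a Banach space. Suppose that $T$ is completely continuous on each $L^1(J_n)$, but not on $\cx$. Then there are disjoint sets $D_k$, each a finite union of intervals $J_n$, and functions $f_k$ supported in $D_k$, such that $(|f_k|)$ is weakly null and $\inf_k\|Tf_k\|>0$.
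\end{pro}

\begin{proof}
Take a weakly null sequence $(g_j)$ with $\|Tg_j\|\ge3\delta>0$. Let $\Pi_N$ be multiplication by the characteristic function of $\bigcup_{|n|\le N}J_n$. Each $T\Pi_N$ is completely continuous, and $\Pi_Ng\to g$ for all $g$, as $\cx$ has a.c.\ norm. So we can inductively choose increasing sequences $(j_k)$ and $(N_k)$ with
$$
\|T\Pi_{N_k}g_{j_k}\|\le\delta,\qquad\|T(g_{j_k}-\Pi_{N_{k+1}}g_{j_k})\|\le\delta .
$$
Put $f_k:=(\Pi_{N_{k+1}}-\Pi_{N_k})g_{j_k}$ and apply (L1).
\end{proof}

A Banach lattice has the \textit{positive Schur property} if its non-negative weakly null sequences are norm null. This is equivalent to the same requirement on disjoint weakly null sequences; see \cite[\S2]{R}. General results on vector measures relate the positive Schur property of $L^1(m)$ to the complete continuity of $I_m$, \cite{CLRS}, and to the Dunford-Pettis property, \cite{C}; see also \cite{R}. For $m_X$ the condition can be read off from $X$.

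\begin{thm}\label{cc}
The following assertions are equivalent.
\begin{itemize}
\item[(a)] $\ces\colon\cx\to X$ is completely continuous.
\item[(b)] $I_{m_X}\colon\lmx\to X$ is completely continuous.
\item[(c)] $X$ has the positive Schur property.
\end{itemize}
If they hold, then $\cx$ has the Dunford-Pettis property.
\end{thm}

\begin{proof}
(a) $\Rightarrow$ (b) is clear.

(b) $\Rightarrow$ (c) A normalized, disjoint, weakly null sequence in $X_a$ would yield, by Proposition \ref{transfer}, a weakly null sequence $(f_n)$ in $\lmx$ with $\|\ces f_n\|_X\ge1/8$. So $X_a$ has the positive Schur property. By (L2), $X=X_a$.

(c) $\Rightarrow$ (a) By (L2), $X$ is separable. If $(|f_k|)$ is weakly null in $\cx$, then $(\ces|f_k|)$ is non-negative and weakly null in $X$, so $\|f_k\|_{\cx}\to0$. By Proposition \ref{hump}, every operator which is completely continuous on each $L^1(J_n)$ is therefore completely continuous on $\cx$.

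This applies to $\ces$. Indeed, it maps a weakly null sequence of $L^1(J_n)$ to a uniformly bounded sequence which tends to zero pointwise, and hence in $X$. It also applies to every weakly compact operator, since $L^1$ has the Dunford-Pettis property. This proves (a) and the final assertion.
\end{proof}

\begin{rem}
In a Lorentz space $\laf$, every normalized disjoint sequence has a subsequence equivalent to the basis of $\ell^1$, \cite{FJT}. So Theorem \ref{cc} applies to all these spaces. When \eqref{star} fails, as in Example \ref{indices}(b), the operator $\ces\colon\cx\to X$ is completely continuous although $\cx$ is not isomorphic to an AL-space. Thus the converse of \cite[Proposition 4.5(a)]{CR} is false.
\end{rem}

\begin{cor}
The space $\cx$ is weakly sequentially complete if and only if $X$ is.
\end{cor}

\begin{proof}
Sufficiency is \cite[Remark 3.4(a)]{CR}. If $X$ is not weakly sequentially complete, then by (L2) there is a normalized disjoint sequence in $X_a$ equivalent to the basis of $c_0$. Proposition \ref{transfer} provides a weakly unconditionally Cauchy series $\sum f_n$ in $\cx$ with $\|f_n\|_{\cx}\ge1/8$. By the Orlicz-Pettis theorem, no such series exists in a weakly sequentially complete space.
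\end{proof}

\section{The Dunford-Pettis property for $\cx$}

The space $X$ has the \textit{weak Dunford-Pettis property} of Leung, \cite{L}, if $\langle u_n,h_n\rangle\to0$ whenever $(u_n)$ is disjoint and weakly null in $X$ and $(h_n)$ is weakly null in $X^*$. The Dunford-Pettis property is the same condition without disjointness.

\begin{thm}\label{dp}
Let $X$ be separable.
\begin{itemize}
\item[(a)] If $\cx$ has the Dunford-Pettis property, then $X$ has the weak Dunford-Pettis property.
\item[(b)] If $\overline\alpha_X<1$, then the converse holds.
\end{itemize}
\end{thm}

\begin{proof}
(a) Suppose that $X$ fails the weak Dunford-Pettis property. By (L1) there are non-negative, disjoint, weakly null sequences $(u_n)$ in $X$ and $(h_n)$ in $X'$ with $\|u_n\|_X=1$ and $\int u_nh_n\ge\delta>0$. Pass to a subsequence as in Proposition \ref{transfer}, so that $(Ru_n)$ is weakly null in $\cx$.

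Define $k_n(1-t):=h_n^*(t)\chi_{(t_{n+1},t_n]}(t)$. These functions are disjoint and $k_n^*\le h_n^*$. Hence $\|\sum c_nk_n\|_{X'}\le\|\sum c_nh_n\|_{X'}$, and $(k_n)$ is weakly null in $X'$. The functionals $f\mapsto\int k_n\ces f$ are thus weakly null in $\cx^*$. But \eqref{Rg} gives
$$
\int k_n\,\ces(Ru_n)\ge\frac12\int_{t_{n+1}}^{t_n}u_n^*(2t)h_n^*(2t)\,dt\ge\frac14\big(\delta-2^{-n}\|h_n\|_{X'}\big).
$$
So $\cx$ fails the Dunford-Pettis property.

(b) Let $T$ be a weakly compact operator on $\cx$ which is not completely continuous. Take $D_k$ and $f_k$ from Proposition \ref{hump}. Apply $T^*$ to norming functionals for the $Tf_k$, restrict to $D_k$ and take absolute values. By (L1) we obtain non-negative weakly null sequences $(f_k)$ in $\cx$ and $(g_k)$ in $\cx'=\cx^*$, supported in $D_k$, with $\int f_kg_k\ge\delta>0$. After splitting $D_k$ at $1/2$, passing to a subsequence and decreasing $\delta$, we may assume that either all $D_k$ lie in $(0,1/4)$ or all lie in $[1/2,1)$.

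It suffices to find, along a subsequence, a weakly null sequence $(k_j)$ in $X'$ with $\inf_j\int k_j\ces f_j>0$. Indeed, $(\ces f_j)$ is non-negative and weakly null, so it tends to zero in $L^1$. By the Kadec-Pe{\l}czy\'nski argument, a subsequence differs from a disjoint sequence by a norm null sequence. Then $X$ fails the weak Dunford-Pettis property.

\textit{Case 1: $D_k\subseteq(0,1/4)$.} If $J_n\subseteq D_k$ and $\int_{J_n}f_k>0$, put $\phi_n:=f_k\chi_{J_n}/\int_{J_n}f_k$. For all other $n$ put $\phi_n:=0$. Define
$$
Su:=\sum_{n\le-2}\Big(\int_{J_{n+1}}u\,d\lambda\Big)\phi_n,\qquad u\in X.
$$
Since $J_{n+1}=2J_n$ for $n\le-2$, Proposition \ref{block} and $\overline\alpha_X<1$ give
$$
\|Su\|_{\cx}\le12\|\sigma_{1/2}u\|_{\cx}\le K\|u\|_X .
$$
Moreover, $\int_{J_{n+1}}\ces f_j\ge\log2\int_{J_n}f_j$, so $S\ces f_j\ge f_j/2$. Take $k_j:=S^*g_j$.

\textit{Case 2: $D_k\subseteq[1/2,1)$.} First we show that for each non-zero $0\le g\in\cx'$ supported in $[1/2,1]$ there is $h\in X'$ with
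\begin{equation}\label{HB}
\|h\|_{X'}\le2\|g\|_{\cx'},\qquad g(1-t)\le\int_0^th^*(s)\,ds\quad\text{a.e.}
\end{equation}
Let $\|g\|_{\cx'}=1$. The convex set $\{\ces f:0\le f\in\cx,\ \int fg=1\}$ misses the open unit ball of $X$. By the Hahn-Banach theorem there is $h_0$ in the unit ball of $X'$ with $\int fg\le\int|h_0|\,\ces f$ for all $0\le f\in\cx$. Thus $g(y)\le\int_y^1|h_0(x)|x^{-1}dx$ a.e., and $h:=2h_0$ satisfies \eqref{HB}.

Each $g_j$ is bounded, by \eqref{local}, and vanishes near $1$. So the least concave increasing a.e.\ majorant of $t\mapsto g_j(1-t)$ has the form $H_j(t)=\int_0^th_j$, where $h_j\ge0$ is bounded and decreasing. The supports of the $h_j$ shrink to $0$. By \eqref{HB} and the Hardy-Littlewood-P\'olya principle, $(h_j)$ is bounded in $X'$. Hence $\|h_j\|_1\to0$. Put $k_j(x):=h_j(1-x)$. Then
$$
\int k_j\,\ces f_j\ge\int_0^1f_j(y)H_j(1-y)\,dy\ge\int f_jg_j\ge\delta .
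$$
It remains to show that a subsequence of $(h_j)$ is weakly null.

Since $X\ne L^1$, we have $\vfi_{X'}(0+)=0$. Passing to a subsequence, choose $1=r_1>r_2>\dots>0$ with
$$
\|h_j\|_1\le2^{-j}r_j,\qquad\|h_j\|_\infty\,\vfi_{X'}(r_{j+1})\le2^{-j}.
$$
The decreasing functions $e_j:=2^{-j}+\|h_j\|_\infty\chi_{[0,r_{j+1}]}$ tend to zero in $X'$, and $H_j(t)\le\int_0^te_j$ for $t\notin(r_{j+1},r_j)$.

Let $g=\sum c_jg_j$ be a convex combination and take $h$ as in \eqref{HB}. By minimality, $c_jH_j(t)\le\int_0^th^*$ for every $j$. Each $t$ lies in at most one interval $(r_{j+1},r_j)$, so
$$
\int_0^t\sum c_jh_j\le\int_0^t\Big(h^*+\sum c_je_j\Big),\qquad 0\le t\le1 .
$$
Both integrands are decreasing, whence
$$
\Big\|\sum c_jh_j\Big\|_{X'}\le2\Big\|\sum c_jg_j\Big\|_{\cx'}+\sum c_j\|e_j\|_{X'} .
$$
By Mazur's theorem applied to $(g_j)$, every subsequence of $(h_j)$ has convex combinations of arbitrarily small norm. Therefore $(h_j)$ is weakly null.
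\end{proof}

If $X$ is reflexive, then all bounded disjoint sequences in $X$ and in $X'$ are weakly null, by (L1). So $X$ fails the weak Dunford-Pettis property, and part (a) removes the index assumption from \cite[Proposition 4.7]{CR}.

\begin{cor}
For every reflexive r.i.\ space $X$, the space $\cx$ fails the Dunford-Pettis property.
\end{cor}

\end{document}
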